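\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{rema}{Remark}
\newtheorem{asu}{Assumption}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}

\newcommand{\n}{\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\title{Jante's law process with an arbitrary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Jante's law process, $N$ points of $\R^d$ evolve as follows. At each step the $N-K$ points with the smallest sum of squared mutual distances, called the core, survive, and the other $K$ are resampled independently from a distribution $\zeta$. Kennerberg and Volkov proved, for $2K<N$ and under a local doubling condition on $\zeta$, that the core either converges or escapes to infinity. We prove that for $2K<N$ the core converges almost surely to a finite point, for \emph{every} $\zeta$. We also obtain a polynomial rate, with an exponent independent of $\zeta$, and a bound of optimal order on the displacement of the core. The condition $2K<N$ cannot be weakened, even for absolutely continuous~$\zeta$. For $2K\ge N$ and a class of densities which includes the uniform and the normal ones, we show that the core converges if and only if $N-K\ge3$.
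\end{abstract}

\section{Introduction and auxiliary results}\label{Intro}

We consider the process introduced by Kennerberg and Volkov~\cite{KV}. Fix integers $d\ge1$, $N\ge 3$ and $1\le K\le N-2$, and a random variable $\zeta$ in $\R^d$. Out of $N$ points one keeps the $N-K$ most tightly clustered ones, the \emph{core}, and replaces the others by independent copies of $\zeta$. This step is then repeated. When $K=1$ and $\zeta$ is uniform on a cube, this is the Keynesian beauty contest process of Grinfeld, Volkov and Wade~\cite{GVW}, who proved that the core converges to a random point.

For general $\zeta$, Theorem~1 of~\cite{KV} states that either the diameter of the core tends to zero or the core escapes to infinity. The main result, \cite[Theorem~2]{KV}, states that for $2K<N$ the core either converges or escapes, provided that the law of $\zeta$ is doubling on small balls, locally uniformly on its support. For $d=1$ this condition is relaxed in~\cite[Theorem~4]{KV}. For unbounded supports, escape is ruled out in~\cite[Theorem~3]{KV} when $K=d=1$ and the tails of $\zeta$ are sufficiently regular. Later work treats a variant of the selection rule~\cite{KV2} and the law of the limit: Crane and Volkov~\cite{CV} proved that this law is absolutely continuous when $K=1$ and $\zeta$ is uniform on a convex body. In~\cite[\S1.4]{CV} they note that no example of escape was known, and ask whether the limit is always absolutely continuous with respect to the law of~$\zeta$.

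Our purpose is to remove both the doubling condition and the alternative of escape: \emph{if $2K<N$, then the core converges a.s.\ to a finite point, whatever the distribution of $\zeta$.} In~\cite{KV}, doubling ensures that every change of the core has a fair chance of reducing its energy by a fixed factor. This fails in general, since the core can run along a chain of heavier and heavier atoms with almost no loss of energy. We therefore also keep track of the amount of mass around the core. Roughly speaking, the core can travel without shrinking only by increasing this mass, and the mass is at most one.

We follow the notation of~\cite{GVW,KV}. Put $M=N-K\ge2$, let $\nu$ be the law of $\zeta$, and let $B_r(x)$ be the open Euclidean ball with centre $x$ and radius $r$. The \emph{energy} of $M$ points with barycentre $\mu$ is
$$
G(x_1,\dots,x_M)=\frac1M\sum_{i<j}\n x_i-x_j\n^2=\sum_{i=1}^M\n x_i-\mu\n^2=\min_{y\in\R^d}\sum_{i=1}^M\n x_i-y\n^2 .
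$$
The configuration $\XX(t)$ consists of $N$ points, and its core $\XX'(t)$ is an $M$-point subset of least energy, ties being broken uniformly at random. The dynamics is
$$
\XX(t+1)=\XX'(t)\cup\{\zeta_{t+1;1},\dots,\zeta_{t+1;K}\},
$$
where the $\zeta_{t;j}$ are i.i.d.\ with law $\nu$ and independent of $\XX(0)$. As in~\cite{KV}, the initial points lie in the support $\supp\zeta$. Several points may occupy the same location. We regard points as individuals, so that set operations refer to individuals, and a discarded point never returns. Let $\F_t$ be the history up to and including the choice of $\XX'(t)$. We write $\XX'(t)\to\phi$ if $\max_{x\in\XX'(t)}\n x-\phi\n\to0$, and $\XX'(t)\to\infty$ if $\min_{x\in\XX'(t)}\n x\n\to\infty$.

Let $\mu'(t)$ be the barycentre of the core, and put
$$
r(t)=\sqrt{G(\XX'(t))}.
$$
Thus $r(t)^2$ is the Lyapunov function $F(t)$ of~\cite{GVW,KV}. The old core is always a candidate for the new one, so $r(t)$ is non-increasing. Every point of the core is within $r(t)$ of $\mu'(t)$. Hence, if $s\le t$ and $\XX'(s)\cap\XX'(t)\neq\emptyset$, then
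\begin{equation}\label{eqshare}
\n\mu'(t)-\mu'(s)\n\le 2r(s),\qquad \n x-\mu'(s)\n\le 3r(s)\quad\text{for all }x\in\XX'(t).
\end{equation}
We call a time $t\ge1$ a \emph{restart} if $\XX'(t)\cap\XX'(t-1)=\emptyset$. There are no restarts under the following assumption of~\cite{KV}, which is equivalent to $K<M$.

\begin{asu}\label{AsuN2K}
$2K<N$.
\end{asu}

Our first lemma refines a computation from the proof of~\cite[Theorem~1]{KV}, which produces one point with the stated property. Throughout the paper $\eps=1/(4M^2)$.

\begin{lemma}\label{lemgood}
If $r(t)>0$, then at least two points $x$ of $\XX'(t)$ have the following property: if one of $\zeta_{t+1;1},\dots,\zeta_{t+1;K}$ falls in $B_{\eps r(t)}(x)$, then $r(t+1)\le(1-\eps)r(t)$.
\end{lemma}

\begin{proof}
Write $r=r(t)$ and $\XX'(t)=\{x_1,\dots,x_M\}$. We may assume that $\sum_i x_i=0$ and that $x_1$ has the largest norm, so that $\n x_1\n^2\ge r^2/M$. Suppose that $x_j\cdot x_1\le0$. Then $\n x_j-x_1\n\ge\n x_1\n$, and
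$$
G(x_j,x_2,\dots,x_M)=r^2+\n x_j\n^2-\n x_1\n^2-\frac{\n x_j-x_1\n^2}{M}\le\Big(1-\frac1{M^2}\Big)r^2\le(1-2\eps)^2r^2 .
$$
The function $\sqrt G$ is the distance to the diagonal of $(\R^d)^M$, so it is $1$-Lipschitz in each argument. Therefore $\sqrt{G(z,x_2,\dots,x_M)}\le(1-\eps)r$ for all $z\in B_{\eps r}(x_j)$, and $x_j$ has the required property.

The numbers $x_j\cdot x_1$, $2\le j\le M$, add up to $-\n x_1\n^2$, and each is at least $-\n x_1\n^2$. If $M\ge3$, at least two of them must therefore be non-positive. If $M=2$, then $x_2=-x_1$, and the argument applies to both points by symmetry.
\end{proof}

\begin{defin}
The \emph{weight} of $x\in\R^d$ at scale $r>0$ is
$$
w_r(x)=\inf_{0<s\le r}\frac{\nu(B_s(x))}{s^d}.
$$
The point $x$ is \emph{typical} if $w_r(x)>0$ for some, equivalently for all, $r>0$.
\end{defin}

The weight is non-increasing in $r$, and $w_r(x)\le r^{-d}$. It is a Borel function of $(r,x)$, because by left continuity the infimum can be restricted to rational multiples of $r$. The next lemma replaces the doubling condition. Its proof is the standard covering argument from the differentiation theory of measures (see e.g.~\cite[Chapter~2]{Mat}).

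\begin{lemma}\label{lemcover}
Let $C_d=(16\sqrt d)^d$. For all $y\in\R^d$ and $r,\lambda>0$,
$$
\nu\big(\{x:\ \n x-y\n\le3r,\ w_r(x)<\lambda\}\big)\le C_d\,\lambda r^d .
$$
In particular, $\zeta$ is a.s.\ typical.
\end{lemma}

\begin{proof}
For each $x$ in this set choose $s\le r$ with $\nu(B_s(x))<\lambda s^d$, and a half-open dyadic cube $Q\ni x$ whose diameter lies in $[s/2,s)$. Then $Q\subset B_s(x)$, so $\nu(Q)\le\lambda(2\sqrt d)^d\vol(Q)$. All the chosen cubes lie in $B_{4r}(y)$. The maximal ones among them are disjoint, cover the set, and have total volume at most $(8r)^d$. This proves the bound. For the last statement, take $y=0$, let $\lambda\to0$, and then let $r\to\infty$ through the integers.
\end{proof}

We use three standard facts about martingales. A non-negative supermartingale started at $1$ ever exceeds $v$ with probability at most $1/v$. For events $H_t\in\F_t$, a.s.\ infinitely many $H_t$ occur if and only if $\sum_t\P(H_{t+1}\mid\F_t)=\infty$ (the conditional Borel--Cantelli lemma). Finally, $\P(H\mid\F_t)\to1_H$ a.s.\ for every event $H$ determined by the process (L\'evy's zero--one law). For the last two see~\cite{Wil}.

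The plan of the paper is as follows. In Section~\ref{sec-shrink} we show that the core shrinks exponentially in the number of its complete renewals. Section~\ref{sec-core} contains the main result (Theorem~\ref{tmain}), the optimal bound on the displacement (Theorem~\ref{tdisp}), and a negative answer to the question of~\cite{CV} (Proposition~\ref{propatom}). In Section~\ref{sec-large} we show that Assumption~\ref{AsuN2K} is necessary for a statement valid for all $\zeta$ (Theorem~\ref{tcounter}), and determine what happens without it for the usual densities (Theorem~\ref{tdens}).

\section{Shrinking}\label{sec-shrink}

In this section $\zeta$ is arbitrary and Assumption~\ref{AsuN2K} is not needed. When $r(t)>0$, let $W(t)$ be the \emph{second smallest} of the $M$ numbers $w_{r(t)}(x)$, $x\in\XX'(t)$, counted with multiplicity, and put
$$
p(t)=W(t)\,r(t)^d\in[0,1],\qquad \ell(t)=\log\frac{r(0)}{r(t)}\ge0 .
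$$
Then $p(t)>0$ if and only if at most one point of the core is not typical. One of the two points given by Lemma~\ref{lemgood} has weight at least $W(t)$, so
\begin{equation}\label{eqdrop}
\P\big(r(t+1)\le(1-\eps)r(t)\mid\F_t\big)\ge\eps^d\,p(t).
\end{equation}
Define the times of complete renewal, and their number up to time $t$, by
$$
T_0=0,\qquad T_{k+1}=\inf\{t>T_k:\ \XX'(t)\cap\XX'(T_k)=\emptyset\},\qquad n(t)=\max\{k:\ T_k\le t\},
$$
with $\inf\emptyset=\infty$. Let $\sigma$ be the first time $t$ which is a restart or at which $r(t)=0$. Finally, set
$$
\beta=\tfrac12\,\eps^{d+1},\qquad \kappa=4KC_d/\beta .
$$

\begin{prop}\label{propshrink}
Suppose that $\XX'(0)$ is non-random, with $r(0)>0$ and $p(0)>0$, and put $L=\log(1/p(0))$. Fix $b\ge1$ and let $A=\kappa e^b$. There is a random variable $Y\ge0$, with $\P(Y>y)\le e^{-y}$ for all $y\ge0$, such that a.s.
\begin{align}
r(t)&\le r(0)\exp\Big(Y-\frac{b\,n(t)-L}{A}\Big), && 0\le t<\sigma,\label{eqgen}\\
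r(t)&\le r(0)\,e^{Y}\big(\beta p(0)\,t\big)^{-1/(A+1)}, && 1\le t<\sigma.\label{eqtime}
\end{align}
\end{prop}

\begin{proof}
All new points are a.s.\ typical, so $W(t)>0$ for $t<\sigma$. For $t<\sigma$ let $\xi(t)$ be the smallest non-negative number such that
\begin{equation}\label{eqxi}
\log w_{r(t)}(\zeta_{t+1;j})\ge\log W(t)+b-\xi(t)\quad\text{for all $j$ with }\n\zeta_{t+1;j}-\mu'(t)\n\le3r(t),
\end{equation}
and put $Z(t)=\sum_{s<t}\xi(s)$. Thus $\xi(t)$ is positive only when a point of weight less than $e^bW(t)$ arrives near the core. The first of the two lemmas below says that such arrivals are paid for by shrinking. The second says that in their absence every renewal increases the weight.

\begin{lemma}\label{lemsuper}
There is a random variable $Y\ge0$ with $\P(Y>y)\le e^{-y}$ such that
\begin{equation}\label{eqbudget}
\frac2A\,Z(t)+\beta\sum_{s<t}p(s)\le Y+\ell(t)\qquad\text{for all }t<\sigma.
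\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha=2/A\le1/2$, and work on the event $\{t<\sigma\}\in\F_t$. By Lemma~\ref{lemcover} with $\lambda=e^{b-y}W(t)$ and a union bound over the $K$ new points,
$$
\P(\xi(t)>y\mid\F_t)\le KC_d\,e^{b-y}p(t),\qquad y\ge0 .
$$
Consequently
$$
\E\big[e^{\alpha\xi(t)}-1\mid\F_t\big]=\int_0^\infty\alpha e^{\alpha y}\,\P(\xi(t)>y\mid\F_t)\,dy\le\frac{\alpha}{1-\alpha}KC_d\,e^bp(t)\le\beta p(t).
$$
By~\eqref{eqdrop}, $\E[r(t+1)/r(t)\mid\F_t]\le1-2\beta p(t)$. Since $r(t+1)\le r(t)$, these two bounds give
$$
\E\Big[\frac{r(t+1)}{r(t)}\,e^{\alpha\xi(t)}\,\Big|\,\F_t\Big]\le\E\Big[\frac{r(t+1)}{r(t)}+e^{\alpha\xi(t)}-1\,\Big|\,\F_t\Big]\le1-\beta p(t)\le e^{-\beta p(t)} .
$$
Hence
$$
S(t)=\frac{r(t\wedge\sigma)}{r(0)}\,\exp\Big(\sum_{s<t\wedge\sigma}\big[\alpha\xi(s)+\beta p(s)\big]\Big)
$$
is a non-negative supermartingale with $S(0)=1$. Take $Y=\log\sup_tS(t)$.
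\end{proof}

\begin{lemma}\label{lemgain}
For all $t<\sigma$ we have $\log W(t)\ge\log W(0)+b\,n(t)-Z(t)$.
\end{lemma}

\begin{proof}
Put $V(t)=\log W(t)+Z(t)$. Let $s+1<\sigma$, and let $x$ join the core at time $s+1$. Since $s+1$ is not a restart, \eqref{eqshare} shows that~\eqref{eqxi} applies to $x$. Weights do not decrease as the scale decreases, so
\begin{equation}\label{eqjoin}
\log w_{r(u)}(x)\ge\log W(s)+b-\xi(s)=V(s)+b-Z(s+1)\qquad\text{for }s+1\le u<\sigma .
\end{equation}
Among the points which survive from $\XX'(s)$, at most one has weight less than $W(s)$ at scale $r(s+1)$. Thus at most one point of $\XX'(s+1)$ has weight less than $W(s)e^{-\xi(s)}$ at that scale. This means that $V(s+1)\ge V(s)$.

Now suppose that $u=T_{k+1}<\sigma$. Every $x\in\XX'(u)$ joined the core at some time $s+1$ with $T_k\le s<u$. As $V$ and $Z$ are non-decreasing, \eqref{eqjoin} gives $\log w_{r(u)}(x)\ge V(T_k)+b-Z(u)$. Therefore $V(T_{k+1})\ge V(T_k)+b$, and it follows that $V(t)\ge V(0)+b\,n(t)$.
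\end{proof}

We return to the proof of Proposition~\ref{propshrink}. Since $d\le A/2$, \eqref{eqbudget} implies that $Z(t)+d\,\ell(t)\le A(Y+\ell(t))$. By Lemma~\ref{lemgain}, for $t<\sigma$,
\begin{equation}\label{eqkey}
\log p(t)\ge-L+b\,n(t)-Z(t)-d\,\ell(t)\ge-L+b\,n(t)-A\big(Y+\ell(t)\big).
\end{equation}
The left-hand side is non-positive, which proves~\eqref{eqgen}. Since $\ell$ is non-decreasing, \eqref{eqkey} also gives $p(s)\ge p(0)e^{-A(Y+\ell(t))}$ for all $s\le t$. Substituting this into~\eqref{eqbudget}, we get
$$
\beta p(0)\,t\,e^{-A(Y+\ell(t))}\le Y+\ell(t)\le e^{Y+\ell(t)},
$$
which is~\eqref{eqtime}.
\end{proof}

The \emph{displacement} of the core after time $s$ is
$$
\Delta(s)=\sup_{t\ge s}\ \max_{x\in\XX'(t)}\n x-\mu'(s)\n .
$$

\begin{corollary}\label{cordisp}
In the setting of Proposition~\ref{propshrink}, a.s.\ on the event that there are no restarts,
$$
\Delta(s)\le4r(s)\Big[1+\frac{L+A\,(1+Y+\ell(s))}{b}\Big]\qquad\text{for all }s<\sigma .
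$$
\end{corollary}

\begin{proof}
Let $T_k\le u\le u'<T_{k+1}$. Some point stays in the core throughout $[T_k,u']$, so~\eqref{eqshare} applies to the times $u$ and $u'$. If $T_{k+1}<\infty$, it also applies to $T_{k+1}-1$ and $T_{k+1}$, as there are no restarts. Hence
$$
\Delta(s)\le4\sum_{k\ge n(s):\ T_k<\infty}r\big(\max(T_k,s)\big).
$$
In the absence of restarts, the terms with $T_k\ge\sigma$ vanish. By~\eqref{eqgen}, each remaining term is at most $g(k)$, where
$$
g(u)=r(s)\min\big\{1,\,e^{-b(u-u_*)/A}\big\},\qquad u_*=\frac{L+A(Y+\ell(s))}{b}\ge0 .
$$
Finally, $\sum_{k\ge0}g(k)\le g(0)+\int_0^\infty g(u)\,du=r(s)\,(1+u_*+A/b)$.
\end{proof}

\section{Convergence of the core}\label{sec-core}

\begin{thm}\label{tmain}
Under Assumption~\ref{AsuN2K}, for every distribution $\zeta$ on $\R^d$,
$$
\P\big(\XX'(t)\to\phi\text{ for some }\phi\in\supp\zeta\big)=1 .
$$
Moreover, there is $\gamma=\gamma(N,K,d)>0$ such that, if the initial points are distinct or are i.i.d.\ copies of $\zeta$, then
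\begin{equation}\label{eqrate}
\max_{x\in\XX'(t)}\n x-\phi\n=O(t^{-\gamma})\quad\text{a.s.}
\end{equation}
\end{thm}

Since Assumption~\ref{AsuN2K} excludes restarts, the theorem is a special case of the following statement, which we use again in Section~\ref{sec-large}.

\begin{prop}\label{propconv}
Let $1\le K\le N-2$ and let $\zeta$ be arbitrary. Almost surely on the event that there are finitely many restarts, $\XX'(t)$ converges to a point $\phi\in\supp\zeta$. On this event~\eqref{eqrate} holds with $\gamma=1/(\kappa e+2)$, unless two non-typical initial points coincide.
\end{prop}

\begin{proof}
Almost surely all new points are typical and lie in the closed set $\supp\zeta$, so any limit lies in $\supp\zeta$. If $r(t)=0$ for some $t$ and there are no later restarts, then by~\eqref{eqshare} the core never moves again. We may thus restrict attention to the event that $r(t)>0$ for all $t$.

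Fix a non-random time $t_0$. On the event $\{p(t_0)>0\}$ apply Proposition~\ref{propshrink} and Corollary~\ref{cordisp}, with $b=1$ and conditionally on $\F_{t_0}$, to the process started at time $t_0$. We find that a.s., if there are no restarts after $t_0$, then
$$
r(s)=O\big(s^{-1/(\kappa e+1)}\big),\qquad \Delta(s)=O\big(r(s)\log(1/r(s))\big)=O(s^{-\gamma})\qquad\text{as }s\to\infty .
$$
So $\mu'(s)$ is a Cauchy sequence, and every point of $\XX'(s)$ is within $2\Delta(s)$ of its limit. Taking the union over $t_0$, we obtain convergence and~\eqref{eqrate} whenever $p(t)>0$ for some $t$ after the last restart.

In the remaining case, at least two non-typical initial points stay in the core forever. In particular the core stays bounded. We then have $r(t)\to0$ a.s., by the argument of~\cite[Theorem~1]{KV}, which we recall. For $R,\delta>0$, compactness shows that $\nu(B_{\eps\delta}(x))$ is bounded away from zero for $x\in\supp\zeta\cap B_R(0)$. By Lemma~\ref{lemgood} and the conditional Borel--Cantelli lemma, a.s.\ on the event that $\XX'(t)\subset B_R(0)$ and $r(t)\ge\delta$ for all $t$, we have $r(t+1)\le(1-\eps)r(t)$ infinitely often. So this event is null. Thus $r(t)\to0$, the two permanent points coincide, and the core converges to their common location.
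\end{proof}

\begin{rema}
The hypothesis $\XX(0)\subset\supp\zeta$ cannot be dropped: a core of distinct points which is far from the support never changes under Assumption~\ref{AsuN2K}. We have not optimized $\gamma$, and we do not know its best value.
\end{rema}

Next we bound how far the core can move. For $K=1$ and the uniform law on a convex body, Crane and Volkov~\cite[\S2]{CV} showed that $\Delta(0)/r(0)$ is tight, uniformly in the initial state. For general $\zeta$ an extra factor is needed, and we determine its exact order. Put
$$
h(L)=\frac{L+e}{\log(L+e)},\qquad L\ge0;
$$
this function is increasing and $h\ge1$.

\begin{thm}\label{tdisp}
Suppose that Assumption~\ref{AsuN2K} holds. There are constants $C,c>0$, depending only on $N$, $K$ and $d$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $\zeta$ and every non-random $\XX'(0)$ with $r(0)>0$ and $L=\log(1/p(0))<\infty$,
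$$
\P\big(\Delta(0)>C\,(1+y)\,h(L)\,r(0)\big)\le e^{-y},\qquad y\ge0 .
$$
\item There is a sequence of distributions and initial configurations along which $L$ is finite, $L\to\infty$, and $\P\big(\Delta(0)\ge c\,h(L)\,r(0)\big)\to1$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Apply Corollary~\ref{cordisp} with $s=0$ and $b=\log(L+e)$, so that $A=\kappa(L+e)$.

(b) All points will lie on a line, which we identify with $\R$. Let $n$ be large and $J=n+M$. Let $\nu$ have atoms of mass $q_i=n^{2i-6J}$ at the points $x_i=i-\delta i^2$, $1\le i\le J$. Their total mass is $Q\le2n^{-4J}$, and we put the remaining mass at the \emph{far point} $-10J$. Choose $\delta\in(0,1/(2J^2))$ so small that, among the sets of $M$ distinct points $x_i$, each set with consecutive indices has smaller energy than each set with non-consecutive indices. This is possible because it holds strictly for $\delta=0$. The gaps $x_{i+1}-x_i$ are positive and strictly decreasing, so the energy of $I_k=\{x_{k+1},\dots,x_{k+M}\}$ is strictly decreasing in $k$.

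Start from $I_0$ together with $K$ copies of the far point. Since $K<M$ and $n$ is large, we have $\XX'(0)=I_0$ and the far point never enters the core. Also $r(0)\le M^{3/2}$ and $q_1\le p(0)\le Q$. Hence $L\to\infty$ and $L\le6J\log n$, so that $h(L)=O(n)$.

Suppose that the core is $I_k$ with $k<n$, and put $q=q_{k+M+1}$. Call a step a \emph{failure} if at least two new points differ from the far point, or if some new point is $x_i$ with $i\le k+M$. Its probability is at most
$$
K^2Q^2+2Kn^{-2}q\le6K^2n^{-2}q .
$$
A step which is not a failure moves the core to $I_{k+1}$ if $x_{k+M+1}$ is sampled, and leaves it unchanged otherwise. The move has probability at least $q(1-Q)^{K-1}\ge q/2$. Therefore the core reaches $I_n$ with probability at least $1-12K^2/n$, and in that case $\Delta(0)\ge n-1$.
\end{proof}

Part (a) yields a maximal inequality whose constant does not depend on the distribution.

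\begin{corollary}\label{cormom}
Suppose that Assumption~\ref{AsuN2K} holds and that the initial points are i.i.d.\ copies of $\zeta$. For every $q>0$ there is $C=C(N,K,d,q)$ such that
$$
\E\n\phi\n^q\le\E\Big[\sup_{t\ge0}\ \max_{x\in\XX'(t)}\n x\n^q\Big]\le C\,\E\n\zeta\n^q .
$$
\end{corollary}

\begin{proof}
Let $\Gamma=\sup_t\max_{x\in\XX'(t)}\n x\n$, and let $R$ be the $M$-th smallest norm of an initial point. Comparison with the $M$ initial points nearest to the origin gives $r(0)\le\sqrt M R$. Since $2M>N$, the core $\XX'(0)$ contains one of these points. In particular $\Gamma=0$ if $R=0$.

For $k\in\mathbb Z$ put $H_k=\{2^k<R\le2^{k+1}\}$ and $\rho=2^{k+1}\sqrt M$. On $H_k$ we have $r(0)\le\rho$, $\n\mu'(0)\n\le2\rho$, and $\n x\n\le3\rho$ for all $x\in\XX'(0)$. Let $\Lambda_k\ge0$ be the largest value of $-\log(\rho^dw_\rho(x))$ over the initial points $x$ with $\n x\n\le3\rho$. If $r(0)>0$, then on $H_k$ we have $L\le\Lambda_k+d\log(\rho/r(0))$, whence $r(0)h(L)\le\rho(\Lambda_k+d+e)$. If $r(0)=0$, the core does not move. In both cases, using Theorem~\ref{tdisp}(a) in the first,
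$$
\E[\Gamma^q\mid\F_0]\le C\,2^{kq}(1+\Lambda_k)^q\qquad\text{on }H_k .
$$
On $H_k$ at least $K+1\ge2$ initial points have norm greater than $2^k$, and one of them differs from the point which attains $\Lambda_k$. By independence and Lemma~\ref{lemcover},
$$
\P(H_k)\le N\,\P(\n\zeta\n>2^k),\qquad \P\big(H_k\cap\{\Lambda_k>y\}\big)\le N^2C_d\,e^{-y}\,\P(\n\zeta\n>2^k).
$$
Hence, with a larger constant, $\E[\Gamma^q1_{H_k}]\le C\,2^{kq}\,\P(\n\zeta\n>2^k)$. Summing over $k$ finishes the proof.
\end{proof}

\subsection*{The law of the limit}

The limit always exists under Assumption~\ref{AsuN2K}, but its law need not be absolutely continuous with respect to $\nu$. This answers the question in~\cite[\S1.4]{CV}.

\begin{prop}\label{propatom}
Let $K=1$, and let the initial points be i.i.d.\ copies of $\zeta$. In every dimension there is an absolutely continuous $\zeta$ with bounded support such that $\P(\phi=0)>0$ for all $N\ge3$.
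\end{prop}

\begin{proof}
For $n\ge1$, let $\zeta$ have \emph{level} $n$ with probability $1/(n(n+1))$, and let it then be uniform on the shell $\{20^{-n}\le\n x\n\le2\cdot20^{-n}\}$. For $K=1$ the discarded point is the one farthest from the barycentre of the configuration~\cite[Lemma~1]{KV}. Suppose that the lowest level in a configuration is attained by a single point $x$. The other points have norms at most $\n x\n/10$. So $x$ is at distance at least $(\frac23-\frac1{10})\n x\n$ from the barycentre, while the others are at distance at most $(\frac13+\frac2{10})\n x\n$. Hence $x$ is discarded.

List the initial points and then the new points as one i.i.d.\ sequence. Condition on the event, of positive probability, that its first $N$ terms have levels at least $N^2$. For $n\ge N^2$, let $H_n$ be the event that, among the first $N$ terms of level at least $n$, two have level exactly $n$. The conditional probability of $H_n$ is at most $\binom N2(n+1)^{-2}$. So with conditional probability at least $1/2$ none of these events occurs.

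In that case we claim that the lowest level in $\XX(t)$ is attained only once, for every $t$. For $t=0$ this is immediate. Suppose that it holds at all times before $t\ge1$. Then the points of $\XX'(t-1)$ have levels at least $N^2$, and strictly higher than the levels of all points discarded so far. If the lowest level $n$ in $\XX(t)$ were attained twice, it would be attained in $\XX'(t-1)$. Then $n\ge N^2$, and $\XX(t)$ would consist of the first $N$ terms of level at least $n$, so $H_n$ would occur. This proves the claim. The core therefore always consists of the $N-1$ points of highest level seen so far. Since the levels are a.s.\ unbounded, $\XX'(t)\to0$.
\end{proof}

\section{Case $2K\ge N$}\label{sec-large}

In this section $K\ge M\ge2$, so restarts are possible, and we assume that the initial points are distinct. It was observed in~\cite{KV} that for $N=4$, $K=2$ and a Bernoulli $\zeta$ the core jumps back and forth forever, because of ties. The next theorem shows that convergence can fail for every pair $(N,K)$ in this range, even without ties, and that escape does occur.

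\begin{thm}\label{tcounter}
Let $2K\ge N$ and $d\ge1$. There is an absolutely continuous $\zeta$ with bounded support for which a.s.\ $\XX'(t)$ does not converge. There is also an absolutely continuous $\zeta$ for which a.s.\ $\XX'(t)\to\infty$.
\end{thm}

\begin{proof}
Define $\pi_2=1/4$ and, for $n\ge2$,
$$
t_n=\lceil n\,\pi_n^{-M}\rceil,\qquad \pi_{n+1}=2^{-n}/t_n .
$$
Then $\pi_{n+1}\le\pi_n/2$ for $n\ge2$, so $\pi_1=1-\sum_{n\ge2}\pi_n$ is positive. Let $(y_n)$ be any sequence in $\R^d$. Let $\zeta$ have \emph{label} $n$ with probability $\pi_n$, and let it then be uniform on $B_{\delta_n}(y_n)$. We put $\delta_n'=2\sqrt M\,\delta_n$, and choose the radii $\delta_n\in(0,1/n]$ successively, so small that for $n\ge2$
$$
\sup_{y\in\R^d}\P\big(\zeta\text{ has label}<n,\ \n\zeta-y\n\le\delta_n'\big)\le2^{-n}(N+Kt_{n+1})^{-2}.
$$
This is possible because the first $n-1$ components have bounded densities. Consider the following events.
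\begin{enumerate}[label=(\roman*)]
\item At some step up to time $t_n$, the first $M$ new points all have label $n$.
\item No label greater than $n$ is drawn up to time $t_n$.
\item Among the points which appear up to time $t_{n+1}$, no sampled point with label less than $n$ is within $\delta_n'$ of another point.
\end{enumerate}
They fail with probabilities at most $e^{-n}$, $2K\cdot2^{-n}$ and $2^{-n}$ respectively. So a.s.\ all three hold for all large $n$. Moreover, for large $n$ the initial points are more than $\delta_n'$ apart.

Take such an $n$, and let $t_n\le t\le t_{n+1}$. By (i), $r(t)\le\sqrt M\,\delta_n$, so the diameter of $\XX'(t)$ is at most $\delta_n'$. The core thus contains a sampled point, whose label $m$ is at least $n$ by (iii). Hence the whole core is within $O(1/n)$ of $y_m$. For $t=t_n$ we have $m=n$ by (ii). With a unit vector $v$, the choice $y_n=(-1)^nv$ proves the first statement, and the choice $y_n=nv$ proves the second.
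\end{proof}

For the usual distributions the threshold is different.

\begin{thm}\label{tdens}
Let $2K\ge N$, and suppose that $\zeta$ has a bounded density.
\begin{enumerate}[label=(\alph*)]
\item If $N-K=2$, then a.s.\ every point of $\supp\zeta$ is an accumulation point of $\mu'(t)$. In particular the core does not converge.
\item If $N-K\ge3$ and the density is bounded away from zero on some ball, then a.s.\ $\XX'(t)\to\phi$ for some $\phi\in\R^d$.
\end{enumerate}
\end{thm}

\begin{proof}
In this proof the positive constants $C,c$ may depend on $\nu$ and on the balls under consideration, and may change from line to line. Almost surely all points are distinct, so $r(t)>0$ for all $t$.

Let $U$ be a ball with $\nu(U)>0$, and let $0<r\le1$. Partition $U$ into $m\le Cr^{-d}$ Borel sets $U_i$ of diameter less than $r/\sqrt M$. By convexity, $\sum_i\nu(U_i)^M\ge\nu(U)^Mm^{1-M}$. Hence, with probability at least $c\,r^{d(M-1)}$, all $K$ new points of a given step lie in $U$ and the first $M$ of them have energy less than $r^2$. This shows, first, that $r(t)\to0$ a.s. Second, if this event occurs at step $t+1$ with $r=r(t)$, then the core must change, and so it meets $U$. By the conditional Borel--Cantelli lemma, a.s.
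\begin{equation}\label{eqvisit}
\sum_tr(t)^{d(M-1)}=\infty\quad\Longrightarrow\quad\XX'(t)\cap U\ne\emptyset\ \text{ infinitely often}.
\end{equation}
A restart at time $t+1$ requires $M$ new points to lie within $2r(t)$ of one of them. Any other change of the core requires a new point within $3r(t)$ of $\mu'(t)$, by~\eqref{eqshare}. Since the density is bounded, for $r(t)\le1$ we get
\begin{align}
\P(t+1\text{ is a restart}\mid\F_t)&\le C\,r(t)^{d(M-1)},\label{eqrestart}\\
\P(\XX'(t+1)\ne\XX'(t)\mid\F_t)&\le C\,r(t)^{d}.\label{eqchange}
\end{align}

(a) Since $0<r(t)\to0$, the core changes infinitely often. By~\eqref{eqchange}, $\sum_tr(t)^d=\infty$ a.s. As $M=2$, we can apply~\eqref{eqvisit} to all balls of positive measure with rational centres and radii.

(b) Let the density be bounded away from zero on $B_{4a}(y)$.

\begin{claim}\label{claimtrap}
There is $\eta>0$ such that, if $\XX'(0)$ meets $B_a(y)$ and $0<r(0)\le\eta$, then with probability at least $1/2$ there are no restarts.
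\end{claim}

\begin{proof}[Proof of Claim~\ref{claimtrap}]
Take $\eta\le\min(1,a/2)$, so that $\n\mu'(0)-y\n\le2a$. Let $\tau$ be the first time $t$ which is a restart or at which $\n\mu'(t)-y\n>3a$. For $t<\tau$ the balls in Lemma~\ref{lemgood} lie in $B_{4a}(y)$. Hence $\E[r(t)-r(t+1)\mid\F_t]\ge c\,r(t)^{d+1}$, and by summation
\begin{equation}\label{eqsum}
\E\sum_{t<\tau}r(t)^{d+1}\le C\eta .
\end{equation}
Since $M\ge3$, we have $d(M-1)\ge d+1$. By~\eqref{eqrestart} and~\eqref{eqsum}, the probability that $\tau$ is finite and is a restart is at most $C\eta$. By~\eqref{eqshare}, \eqref{eqchange} and~\eqref{eqsum},
$$
\E\sum_{t<\tau}\n\mu'(t+1)-\mu'(t)\n\,1_{\{t+1\text{ is not a restart}\}}\le C\eta .
$$
If $\tau$ is finite and is not a restart, the last sum is at least $a$. Thus $\P(\tau<\infty)\le C\eta(1+1/a)$, which is at most $1/2$ for small $\eta$.
\end{proof}

Let $H$ be the event that there are infinitely many restarts. By~\eqref{eqrestart}, a.s.\ on $H$ we have $\sum_tr(t)^{d(M-1)}=\infty$. Then, by~\eqref{eqvisit}, there are infinitely many $t$ at which the core meets $B_a(y)$ and $r(t)\le\eta$. At each such time $\P(H\mid\F_t)\le1/2$, by Claim~\ref{claimtrap}. On the other hand, $\P(H\mid\F_t)\to1$ a.s.\ on $H$. Hence $\P(H)=0$, and Proposition~\ref{propconv} completes the proof.
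\end{proof}

Theorems~\ref{tmain} and~\ref{tdens} together cover all values of $K$.

\begin{corollary}
Let $1\le K\le N-2$, and let the initial points be distinct. Suppose that $\zeta$ has a bounded density which is bounded away from zero on some ball. If $K=1$ or $N-K\ge3$, the core a.s.\ converges to a finite point. Otherwise it a.s.\ does not converge.
\end{corollary}

\begin{rema}
We do not know whether the lower bound on the density is needed in Theorem~\ref{tdens}(b). By Theorem~\ref{tcounter}, the upper bound cannot simply be dropped.
\end{rema}

\end{document}
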